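# Delay, Then Attenuate: A 0.49-Selectable Random-Order Contention Resolution Scheme for Matchings in General Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Random-order contention resolution schemes for matchings are a basic tool for online selection, pricing and probing problems. The edges of a graph arrive in random order, each edge $e$ is active with probability $x_e$, and we must build a matching of active edges that contains every $e$ with probability at least $c\,x_e$. MacRury, Ma and Grammel (*SODA*, 2023) obtained $c=0.474$ on general graphs and showed that $c\le 1/2$. Ma, MacRury and Nuti (*EC*, 2024) reached $1/2$ in the limit where all $x_e$ vanish.

We obtain $c=0.49$ on every simple graph and for every fractional matching $x$. The scheme runs in polynomial time at an additive loss of $\epsilon$. The main tool is a lower bound on the probability that two vertices are both unmatched. It is linear in one-vertex probabilities, so an attenuation rule can control it. We do not reach $1/2$.

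## 1 Introduction

Consider a platform that pairs up its users. Opportunities to match two users come up one at a time, and each must be taken or dropped on the spot. The platform can plan ahead by solving a linear program, but the solution only ensures that each user is matched at most once *in expectation*. We would like to follow this plan online and keep a large share of every planned match.

The standard model is as follows. We are given a simple graph $G=(V,E)$ and a *fractional matching* $x\in[0,1]^E$, meaning that $\sum_{e\ni u}x_e\le1$ for every vertex $u$. Each edge $e$ is *active* independently with probability $x_e$. The edges arrive in uniformly random order, and each reveals whether it is active when it arrives. A *random-order contention resolution scheme* (RCRS) decides irrevocably whether to select each active edge, and the selected edges must form a matching. The scheme is *$c$-selectable* if it selects every $e$ with probability at least $c\,x_e$.

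The best possible $c$ is an open problem, with published bounds $0.474\le c\le 0.5$. We raise the lower bound to $0.49$.

**Related Work.** Contention resolution is due to Chekuri, Vondrák and Zenklusen [4]. Feldman, Svensson and Zenklusen [6] introduced the online version. For matchings in random order, Brubach *et al.* [2] obtained $0.432$ and Pollner *et al.* [17] obtained $0.45$. MacRury, Ma and Grammel [13] obtained $0.474$ on general graphs and $0.478$ on bipartite graphs, and proved the upper bound $1/2$. Their $0.474$ is still listed as the state of the art in [7]. Ma, MacRury and Nuti [11] attained $1/2$ as $\max_e x_e\to0$. For offline schemes on bipartite graphs, Nuti and Vondrák [16] obtained $0.509$. Recent work on matchoids [14] gives $0.432$ in the case that includes graph matchings.

We use several known ideas. Simulation-based attenuation appears in Ma [10] and Adamczyk *et al.* [1]. Brubach *et al.* [3] use it to track targets that change over time. Ezra *et al.* [5] attenuate each edge to an exact selection probability, and MacRury and Ma [12] do so in continuous time for vertex arrivals. Lee and Singla [9] use attenuation that depends on the arrival time.

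### 1.1 Preliminaries

We set $x_{uv}=0$ for non-edges. An edge is *light* if $x_e\le1/2$ and *heavy* otherwise, and we use the same words for its value. We may assume that edges arrive at independent uniform times in $[0,1]$, since the scheme can draw such times and assign them in sorted order.

**Marking Rules.** Define the *delay*
$$\sigma(x)=\max\{x/4,\;x/2-1/8\}.$$
A *marking rule* is a family of functions $a_e:[0,1]\to[0,x_e]$ with $a_e(t)=0$ for $t<\sigma(x_e)$. An active edge arriving at time $t$ is *marked* independently with probability $a_e(t)/x_e$. A marked edge is selected if both of its endpoints are *free*, that is, unmatched.

Let $T_e$ be the time at which $e$ is marked, with $T_e=\infty$ if it never is. The $T_e$ are independent and have densities $a_e$. Let $A_e(t)=\Pr[T_e<t]$. We run the same greedy process on subgraphs of $G$, always with the same marking times.

For $e=uv$, let $p_e(t)$ be the probability that $u$ and $v$ are both free at time $t$ in $G-e$. The probability that $e$ is selected in $G$ before time $t$ is
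$$F_e(t)=\int_0^t a_e(r)p_e(r)\,dr. \tag{1}$$
When $e=uv$ is fixed, we write $x=x_e$ and $O_u(t)=\sum_{w\ne v}F_{uw}(t)$. The symbol $\sum_y$ denotes a sum over the values $y$ of all edges adjacent to $e$. Note that $\sum_y y\le2(1-x)$. We often omit the argument $t$.

**Overview of the Framework.** By (1), we need lower bounds on $p_e$. The obstacle is that $u$ and $v$ can be negatively correlated, because a common neighbor can be matched to only one of them.

In Section 2 we bound $p_e$ from below using only upper bounds on selection probabilities and an explicit loss for paths from $u$ to $v$. The loss is large only when $u$ and $v$ have edges of large value. Such edges have capacity to spare, so they can start late, which keeps their endpoints free for longer. In Section 3 we give each edge a target selection density based on this trade-off and attenuate it down to that target.

**Our Contributions.** Our main result is the following.

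**Theorem 1.** *For every simple graph and every fractional matching there is a $0.49$-selectable RCRS. For every $\epsilon>0$, there is a $(0.49-\epsilon)$-selectable RCRS that runs in time polynomial in the input size and $1/\epsilon$.*

This closes more than 60% of the gap between $0.474$ and the upper bound. It also exceeds the bound $0.478$ of [13] for bipartite graphs. It does not determine the optimal constant.

## 2 Greedy Matching on Marked Edges

Everything in this section holds for an arbitrary marking rule. For $t\in[1/4,1]$, let
$$\beta(t)=0.895-0.58\,t .$$
The delays guarantee that an edge stays unmarked with good probability. We prove the following in Appendix A.2.

**Lemma 2.** *For $t\in[1/4,1]$, we have $\beta\le e^{-t}$ and $1-A_e\ge\beta^{x_e}$ for every edge $e$.*

Fix $e=uv$. Let $q_u(t)$ be the probability that $u$ is free at time $t$ in $G-v$, and define $q_v$ symmetrically.

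**Lemma 3.** *The following bounds hold.*

*(a) $p_e\ge\prod_y\bigl(1-y\,(t-\sigma(y))_+\bigr)$.*

*(b) $p_e\ge1-(O_u+O_v)/(1-F_e)$.*

*(c) If $t\ge1/4$ and $0\le b\le\beta^{1-x}$, then $p_e\ge b\,(q_u+q_v)-b^2$.*

*Proof.* (a) Both endpoints are free if no edge adjacent to $e$ is marked before $t$.

(b) In $G$, both endpoints are free with probability $(1-A_e)p_e$. By the union bound, this is at least $1-F_e-O_u-O_v$. Now use $A_e\ge F_e$.

(c) Condition on the run in $G-u-v$. Let $\tau_w$ be the time at which $w$ is matched in this run, with $\tau_w=\infty$ if it never is. The run in $G-e$ agrees with this run until $u$ or $v$ is matched. Hence both are free at time $t$ exactly when $T_{uw}$ and $T_{vw}$ exceed $\min\{\tau_w,t\}$ for all $w\ne u,v$. Put
$$\Phi_u=\prod_{w\ne u,v}\bigl(1-A_{uw}(\min\{\tau_w,t\})\bigr),$$
and define $\Phi_v$ likewise. Then $p_e=\mathbb E[\Phi_u\Phi_v]$. The same argument gives $q_u=\mathbb E[\Phi_u]$ and $q_v=\mathbb E[\Phi_v]$.

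By Lemma 2, $\Phi_u,\Phi_v\ge\beta^{1-x}\ge b$. Taking expectations in $(\Phi_u-b)(\Phi_v-b)\ge0$ proves the claim. This last step is McCormick's inequality [15]. ∎

To use (c), we must understand the effect of deleting $v$. Call a path *increasing* if its marking times increase along it and are less than $t$. The next lemma is the standard alternating-path argument; see, e.g., [8].

**Lemma 4.** *Let $H$ be a subgraph of $G$. Suppose that at time $t$ a vertex $u\ne v$ is free in $H$ but not in $H-v$. Then $H$ has an increasing path of even length from $v$ to $u$, whose first edge is selected in $H$.*

*Proof.* Treat $v$ as unavailable from the start in $H-v$. At all times, the two sets of free vertices differ in exactly one vertex, initially $v$. Suppose this vertex is $z$. A marked edge is treated differently by the two runs only if it joins $z$ to a vertex $z'$ that is free in both. It is then selected in exactly one run. The difference moves to $z'$ and switches runs, and $z$ is never free again in either. ∎

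Let $K_j(u,v)$ be the total weight of the walks of length $j$ from $u$ to $v$ whose interior avoids $u$ and $v$. The weight of a walk is the product of its edge values. Define
$$\eta_e(t)=\sum_{\substack{4\le j\le|V|\\ j\text{ even}}}\frac{t^j}{j!}K_j(u,v),\qquad g_t(z)=z\,(t-\sigma(z))_+^2 .$$

**Lemma 5.** *If $t\ge1/4$ and $0\le b\le\beta^{1-x}$, then*
$$q_u\ \ge\ 1-O_u-(1-b)F_e-\frac12\sum_{w\ne u,v}x_{uw}\min\{1,\,q_u\beta^{-x_{uw}}\}\,g_t(x_{vw})-\eta_e .$$

*Proof.* In $G$, the vertex $u$ is free with probability $1-O_u-F_e$. We compare the runs in $G$ and $G-v$.

Suppose that $e$ is selected in $G$ at a time $r<t$, and that no other edge at $u$ is marked in $(r,t)$. Then $u$ is matched in $G$ but free in $G-v$ at time $t$. Given the history up to $r$, the second condition has probability at least $\prod_{w\ne v}(1-A_{uw}(t))\ge b$. So this event has probability at least $bF_e$.

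Conversely, suppose that $u$ is free in $G$ but not in $G-v$. Let $\mathcal L$ be the event that there is an increasing path of even length at least 4 from $v$ to $u$. A union bound gives $\Pr[\mathcal L]\le\eta_e$. Outside $\mathcal L$, Lemma 4 gives a vertex $w$ such that $vw$ is selected in $G$ and $T_{vw}<T_{uw}<t$.

We claim that $u$ is then free at time $t$ in $G-v-uw$. Indeed, $uw$ is not selected in $G$, so $u$ is free in $G-uw$. If $u$ were matched in $G-v-uw$, Lemma 4 would give an even increasing path from $v$ to $u$ that starts with $vw$ and avoids $uw$. Its length would be at least 4, contrary to assumption.

The event that $u$ is free in $G-v-uw$ is independent of $T_{uw}$ and $T_{vw}$. Its probability is at most $q_u/(1-A_{uw})\le q_u\beta^{-x_{uw}}$, and also at most 1. Finally, $\Pr[T_{vw}<T_{uw}<t]\le x_{uw}g_t(x_{vw})/2$. Summing over $w$ completes the proof. ∎

## 3 An Attenuation Framework for Random-Order Edge Arrivals

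### 3.1 Reference Curves

For $t\in[1/4,1]$, write $s=1-t\in[0,3/4]$ and define
$$P=0.5096+0.2218s+0.1827s^2+0.0119s^3+0.0548s^4+0.0096s^5+0.0116s^6+0.0026s^7,$$
$$C=1-P,\qquad \ell=0.29-0.33s,\qquad B=\int_t^1\ell=0.29s-0.165s^2 .$$
We write $C'=dC/dt=dP/ds$. Informally, $C$ is the baseline for $F_e/x_e$, and $\ell$ measures the loss from short paths. The polynomial $P$ is a truncated series solution of $dP/ds=2\beta P-\beta^2$, the equation suggested by Lemma 3(c).

The *gain* of an edge over the baseline is
$$\gamma(x,t)=\begin{cases}x\gamma_1+x^2\gamma_2+x^3\gamma_3 & x\le1/2,\\ 0.123+0.36\min\{x-\tfrac12,\,0.3\} & x>1/2,\end{cases}$$
where
$$\begin{aligned}
\gamma_1&=0.2199+0.119s-0.128s^2+0.229s^3-0.335s^4-0.088s^5,\\
\gamma_2&=0.156+0.071s-0.09s^2-0.121s^3-0.452s^4+0.304s^5+0.125s^6,\\
\gamma_3&=0.095+0.171s-0.338s^2-0.477s^3+0.461s^4+0.165s^5 .
\end{aligned}$$
Let $\Gamma(x,t)=\int_t^1\gamma(x,r)\,dr$. The *credit* that an edge passes to its endpoints is
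$$d(x,t)=0.0004+\Gamma(x,t)-\begin{cases}xB & x\le1/2,\\ B/8 & x>1/2.\end{cases}$$

For light $x$, we also define
$$b=\beta\Bigl(1+xt+\frac{x^2t^2}2\Bigr),\qquad R=\frac{x^2B}4+(1-b)x\Bigl(\frac B2-0.2xs\Bigr),\qquad \chi=\frac{(1-x)b}{\beta}\Bigl(1+\frac{xbC}{P}\Bigr).$$
Finally, let $f_t(y)=y\min\{1,P\beta^{-y}\}$. The next lemma collects the properties we need. It involves no graph and is proved in Appendix A.3.

**Lemma 6.** *For $t\in[1/4,1]$ the following hold.*

1. *For all $x$, we have $d\ge0$, $\gamma\ge-0.06$ and $\Gamma\le C-0.0004$. For light $x$, we have $\Gamma\ge0.2xs$.*
2. *For light $x$, we have $b\le\beta^{1-x}$, $R\ge0$ and $2bP-b^2+2xb^2C-2bR\ge C'+\gamma$.*
3. *For heavy $x$, we have $1-\dfrac{2(1-x)C+B/8}{1-xC}\ge C'+\gamma$.*
4. *For light $x$, we have $(1-x)b\le\beta$ and $\chi\le1+x(t-0.65)$.*
5. *For light $x$ and all $y,z\in[0,1]$, we have $\tfrac12\beta\chi\,\bigl(f_t(y)g_t(z)+f_t(z)g_t(y)\bigr)\le yz\,(\ell-0.0862\,\beta t^4)$.*

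### 3.2 Target Densities

For $e=uv$ and $t\ge1/4$, put
$$D_u=\sum_{w\ne v}x_{uw}\,d(x_{uw},t),\qquad \alpha_{uv}=\frac12\sum_{w\ne u,v}f_t(x_{uw})\,g_t(x_{vw}).$$
The *loss* of a light edge is
$$L_e=b\Bigl(1+\frac{xbC}P\Bigr)(\alpha_{uv}+\alpha_{vu})+2b\,\eta_e ,$$
and we set $L_e=0$ for heavy edges. The *target density* of $e$ is
$$c_e(t)=\begin{cases}
\prod_y\bigl(1-y(t-\sigma(y))_+\bigr) & t<1/4,\\[2pt]
C'+\gamma(x,t)+b\,(1-t^2/2)(D_u+D_v)-L_e & t\ge1/4,\ e\text{ light},\\[2pt]
1-\dfrac{2(1-x)C+B/8}{1-xC} & t\ge1/4,\ e\text{ heavy}.
\end{cases}$$

We first bound the losses, both for a single edge and in total at a vertex. Let $m(z)=\min\{z^2/4,\,1/16\}$.

**Lemma 7.** *Let $t\ge1/4$.*

*(a) Every edge satisfies $L_e\le\ell/2$.*

*(b) Let $u$ be a vertex, and let $S$ be a set of vertices joined to $u$ by light edges. Then*
$$\sum_{w\in S}x_{uw}L_{uw}\le\ell\Bigl(\sum_{w\in S}x_{uw}^2+\sum_{w\notin S}m(x_{uw})\Bigr).$$

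*Proof.* We have $2\sum_{j\ge4\text{ even}}t^j/j!\le0.0862\,t^4$. So by Lemma 6(4) and 6(5), every light edge $e=uv$ satisfies
$$(1-x)L_e\le\ell\sum_{j\text{ even}}\lambda_jK_j(u,v), \tag{2}$$
where the weights $\lambda_j\ge0$ depend only on $t$ and sum to at most 1.

(a) If $y+z\le1$, then $yz\le(y+z)/4$. Hence $K_2\le(1-x)/2$. For $j\ge4$, we can write $K_j=\sum_{w,w'}x_{uw}N_{ww'}x_{vw'}$, where $N$ is a power of the edge-value matrix of $G-u-v$. The matrix $N$ is symmetric, and its row $w$ sums to at most $1-x_{uw}-x_{vw}$. By the AM–GM inequality,
$$K_j(u,v)\le\tfrac12\sum_y y^2(1-y)\le(1-x)/4\qquad(j\ge4). \tag{3}$$
Now (a) follows from (2).

(b) Write $x_w=x_{uw}$ and $\varphi(y)=y/(1-y)$. Let $X$ be the edge-value matrix of $G-u$, and let $M=\sum_j\lambda_jX^{j-1}$. Then $M$ is symmetric and its row $w$ sums to at most $1-x_w$. By (2), the left side of (b) is at most
$$\ell\sum_{w\in S}\sum_{w'}M_{ww'}\,\varphi(x_w)\,x_{w'} .$$
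For $w'\in S$, we pair the terms $(w,w')$ and $(w',w)$ and use
$$\varphi(y)z+\varphi(z)y\le\varphi(y)y+\varphi(z)z.$$
For $w'\notin S$, we use
$$\varphi(y)z\le\varphi(y)y+\bigl(1-\sqrt{1-z}\bigr)^2,$$
which follows by maximizing $\varphi(y)(z-y)$ over $y$. Summing along rows bounds the double sum by
$$\sum_{w\in S}x_w^2+\sum_{w'\notin S}(1-x_{w'})\bigl(1-\sqrt{1-x_{w'}}\bigr)^2.$$
With $r=\sqrt{1-z}$, we have $r(1-r)\le\min\{1/4,\,z/2\}$, which gives (b). ∎

All targets are nonnegative, because $C'\ge0.2218$, $\gamma\ge-0.06$ and $L_e\le0.145$. We now show that they are large enough.

**Lemma 8.** *Every edge satisfies $\int_{\sigma(x)}^1c_e(t)\,dt\ge0.49$.*

*Proof. Heavy edges.* Here $\sigma(x)\ge1/8$. For $t<1/4$, we have $c_e\ge1-2(1-x)t$. For $t\ge1/4$, we use $C/(1-xC)\le C+xC^2/(1-0.4904x)$. Direct integration over $[1/4,1]$ gives $\int C\le0.276$, $\int C^2\le0.107$ and $\int B/8\le0.0073$. Since $1-\sigma(x)=\frac58+\frac{1-x}2$, the integral of $c_e$ is at least
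$$\frac58+(1-x)\Bigl(\frac12-\frac3{64}-0.552\Bigr)-\frac{0.214\,x(1-x)}{1-0.4904x}-\frac{0.0073}{1-0.4904x}.$$
We have $x(1-x)\le0.341(1-0.4904x)$ for all $x$. By convexity, the last fraction is at most $0.0097+0.0094(x-\frac12)$ on $[1/2,1]$. So the total is at least $0.4928$.

*Light edges, $t<1/4$.* For an adjacent edge of value $y$, let $\theta=(t-\sigma(y))_+\le(t-y/4)_+$. Then $y\theta\le1/16$, so $-\ln(1-y\theta)\le y\theta+\frac8{15}y^2\theta^2$. Hence $c_e\ge e^{-2(1-x)t}e^{\Delta}$, where
$$\Delta=\sum_y y\Bigl(\min\{t,y/4\}-\tfrac8{15}\,y\,(t-y/4)_+^2\Bigr).$$
We use the inequality $e^\Delta\ge0.9987+1.05\Delta$, valid for all real $\Delta$. With $\hat y=\min\{y,1/2\}$, define
$$Z(x)=\int_{x/4}^{1/4}e^{-2(1-x)t}dt,\qquad I(x,y)=\frac{\hat y\,Z(x)}2-\frac{(\hat y-x)_+^2}{16}-\frac{y(1-y)^3}{180}.$$
Write $\min\{t,\hat y/4\}=\hat y/4-(\hat y/4-t)_+$, and bound the exponential by 1 in the negative terms. This gives
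$$\int_{x/4}^{1/4}c_e\ \ge\ 0.9987\,Z(x)+\frac{1.05}2\sum_y y\,I(x,y).$$

*Light edges, $t\ge1/4$.* Let $\bar g_t(y)=y\,(t^2-ty/2+y^2/12)$. Then $\bar g_t\ge g_t$, and $\bar g_t$ is nondecreasing because its derivative is $(t-y/2)^2$. The function $f_t$ is also nondecreasing. By the rearrangement inequality,
$$\alpha_{uv}+\alpha_{vu}\le\tfrac12\sum_y f_t(y)\bar g_t(y).$$
Define
$$J(y)=\int_{1/4}^1\beta\,(2-t^2)\,d(y,t)\,dt,$$
$$W(x,y)=\int_{1/4}^1\chi\beta\min\{1,P\beta^{-y}\}\,\bar g_t(y)\,dt+0.0071\,y(1-y).$$
From (3), Lemma 6(4) and $\int_{1/4}^1 0.0862\,\beta t^4\le0.0071$, we get
$$\int_{1/4}^1L_e\le\frac1{2(1-x)}\sum_y y\,W(x,y).$$
Since $b\ge\beta(1+x/4)$ and $d\ge0$, the credit term of $c_e$ integrates to at least $\frac12(1+x/4)\sum_y yJ(y)$.

Adding the two time ranges gives
$$\int_{x/4}^1c_e\ \ge\ \Xi(x)+\sum_y\frac{y}{2(1-x)}\,\xi(x,y),$$
where
$$\Xi(x)=0.9987Z(x)+C(1)-C(\tfrac14)+\Gamma(x,\tfrac14),$$
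$$\xi(x,y)=(1-x)\bigl(1.05\,I(x,y)+(1+\tfrac x4)J(y)\bigr)-W(x,y).$$
The weights $y/(2(1-x))$ sum to at most 1. It therefore suffices to show that
$$\Xi(x)\ge0.49\quad\text{and}\quad\Xi(x)+\xi(x,y)\ge0.49\qquad\text{for }x\in[0,\tfrac12],\ y\in[0,1]. \tag{4}$$
We verify (4) in Appendix A.4. ∎

### 3.3 Attenuation

By Lemma 8, each edge has a start time $\theta_e\ge\sigma(x_e)$ with $\int_{\theta_e}^1c_e=0.49$. Let
$$c_e^*(t)=c_e(t)\,\mathbf 1[t\ge\theta_e],\qquad F_e^*(t)=x_e\int_0^tc^*_e .$$
The next lemma says that if no edge overshoots its target, then every edge has room to meet it.

**Lemma 9.** *Suppose a marking rule satisfies $F_{e'}(t)\le F_{e'}^*(t)$ for all edges $e'$. Then $p_e(t)\ge c_e(t)$ for all edges $e$.*

*Proof.* For $t<1/4$, this is Lemma 3(a). Let $t\ge1/4$. Every edge $e'$, of value $y$, has $F^*_{e'}(t)=y\,(0.49-\int_t^1c_{e'})_+$. By Lemma 6(1) and 6(3), we have $c_{e'}\ge C'+\gamma(y,\cdot)-L_{e'}$ on $[1/4,1]$. Since $C(1)=0.4904$ and $\Gamma\le C-0.0004$,
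$$F_{e'}(t)\le y\Bigl(C-0.0004-\Gamma(y,t)+\int_t^1L_{e'}\Bigr). \tag{5}$$

Fix $e=uv$ and sum (5) over the other edges at $u$. Apply Lemma 7(b), with $S$ corresponding to the light edges at $u$ other than $e$. A heavy edge of value $z$ has $m(z)\le z/8$. Recalling the definition of $d$, we obtain
$$O_u\le(1-x)C-D_u+m(x)B. \tag{6}$$
The same holds at $v$.

If $e$ is heavy, then $F_e\le xC$ by (5), and $O_u+O_v\le2(1-x)C+B/8$ by (6). Lemma 3(b) gives the claim.

Now let $e$ be light. By (5), Lemma 6(1) and Lemma 7(a), we have $F_e\le x(C-0.2xs+B/2)$. Combining this with (6) gives
$$1-O_u-(1-b)F_e\ge\Lambda-R,\qquad\text{where }\Lambda=P+xbC+D_u\ge P .$$
We claim that
$$q_u\ge\Lambda-R-\alpha_{uv}\Lambda/P-\eta_e .$$
If $q_u>\Lambda$, this is immediate because $R\ge0$. Otherwise, $\min\{1,q_u\beta^{-y}\}\le(\Lambda/P)\min\{1,P\beta^{-y}\}$ for every $y$, and the claim follows from Lemma 5.

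Since $\alpha_{uv}\le t^2K_2/2\le t^2/4$ and $P\ge1/2$, the claim yields
$$q_u\ge P+xbC-R+\Bigl(1-\frac{t^2}2\Bigr)D_u-\Bigl(1+\frac{xbC}P\Bigr)\alpha_{uv}-\eta_e .$$
The same holds for $q_v$. Lemma 3(c) now gives
$$p_e\ge2bP-b^2+2xb^2C-2bR+b\,(1-t^2/2)(D_u+D_v)-L_e .$$
By Lemma 6(2), the right side is at least $c_e$. ∎

Ideally we would set $a_e=x_ec_e^*/p_e$. Algorithm 1 does this on a grid of $n$ intervals, using simulation to estimate $p_e$ to within $\delta$.

> **Algorithm 1**
>
> 1. For $j=0,\dots,n-1$ and each edge $e$, do the following.
>    - Simulate $G-e$ up to time $j/n$ with the marking rule fixed so far. Obtain an estimate $\hat p\in[\,p_e(j/n),\ p_e(j/n)+\delta\,]$.
>    - Compute $\hat c\ge0$ that is at most the infimum of $c_e^*$ on $[j/n,(j+1)/n)$, and within $\delta$ of it.
>    - On this interval, set $a_e=x_e\min\{1,\hat c/\hat p\}$.
> 2. When an active edge $e$ arrives at time $t$, mark it with probability $a_e(t)/x_e$. Select it if it is marked and both endpoints are free.

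*Proof of Theorem 1.* Assume that all estimates lie in their stated ranges. Since $\hat c=0$ on intervals that start before $\theta_e$, the algorithm defines a marking rule. The function $p_e$ is nonincreasing, so $a_ep_e\le x_e\hat c\le x_ec_e^*$ at all times. Thus no edge overshoots. Lemma 9 then gives $\hat p\ge p_e(j/n)\ge\hat c$.

During one interval, an edge adjacent to $e$ is marked with probability at most $2/n$. Hence $p_e\ge\hat p-\delta-2/n$ throughout the interval, and so
$$a_ep_e\ge x_e(\hat c-\delta-2/n).$$
Appendix A.1 shows that, with polynomial $n$ and $1/\delta$, this gives selection probability at least $(0.49-\epsilon)x_e$, including the chance of a bad estimate.

Finally, on a fixed instance, an RCRS is described by finitely many acceptance probabilities, one for each history. The selection probabilities are continuous in these. Letting $\epsilon\to0$, compactness gives a $0.49$-selectable scheme. ∎

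The standard reduction [6, 9] turns this into a prophet inequality.

**Corollary 10.** *Suppose the edges of a simple graph have independent nonnegative weights with known distributions and arrive in random order. Then some online algorithm obtains at least $0.49$ times the value of the ex-ante relaxation, and hence at least $0.49$ times the expected weight of a maximum matching.*

*Proof.* Let $x$ be an optimal solution of the relaxation. Call $e$ active when its weight lies in the top $x_e$-quantile, breaking ties at random. Given that $e$ is active, the scheme selects it with probability at least $0.49$, independently of its weight. ∎

## 4 Conclusion and Future Directions

The optimal selectability of random-order contention resolution for matchings in simple graphs lies between $0.49$ and $0.5$. Whether it equals $1/2$ remains open. Our argument cannot reach $1/2$ as it stands, because Lemma 3(c) discards $\mathbb E[(\Phi_u-b)(\Phi_v-b)]$, which is positive even when the endpoints are independent. A lower bound on this term is the natural next step. Other directions are parallel edges and patience constraints, neither of which our analysis covers.

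## A Appendix

All decimal bounds below are rounded in the safe direction.

### A.1 Simulation and Discretization Error

Each $c_e^*$ is bounded and has at most two jumps. Elsewhere it is Lipschitz with an absolute constant. So the step function $\hat c$ integrates to at least $0.49-O(\delta+1/n)$. The targets can be evaluated in polynomial time, since the $K_j$ come from matrix powers. Rounding $\theta_e$ upward by at most $1/n$ costs a further $O(1/n)$.

By Hoeffding's inequality, $O(\delta^{-2}\log(n|E|/\delta))$ runs per estimate suffice to put every sample mean within $\delta/2$ of its expectation, with probability at least $1-\delta$. We add $\delta/2$ to each mean to obtain $\hat p$. The simulations are independent of the real input. So each edge is selected with probability at least $(0.49-O(\delta+1/n))x_e$, and it suffices to take $\delta$ and $1/n$ to be small multiples of $\epsilon$.

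### A.2 Proof of Lemma 2

Let $\mu=-\ln0.58=0.54472\ldots$. The minimum of $e^{-t}+0.58t$ is $0.58(1+\mu)>0.895$, so $\beta\le e^{-t}$. Since $A_e\le x(t-\sigma(x))_+$, it remains to show that $\beta^x\le1-x(t-\sigma(x))$.

Let $x\le1/2$ and $z=x/(1-x)\le1$. The weighted AM–GM inequality gives $\beta^x\le x\beta/0.58+(1-x)e^{-\mu z}$. Using the fourth-order Taylor bound for $e^{-\mu z}$,
$$\beta^x\le1-xt+\Bigl(\frac{0.895}{0.58}-1-\mu\Bigr)x+\frac{\mu^2x^2}2(1+z)\Bigl(1-\frac{\mu z}3+\frac{\mu^2z^2}{12}\Bigr).$$
The product of the last two factors increases on $[0,1]$. Therefore
$$\beta^x\le1-xt-0.0016x+0.2502x^2\le1-xt+x^2/4 .$$

For $x\ge1/2$, the derivative of $(1-\beta^x)/x+\sigma(x)$ in $x$ is
$$\frac12-\int_0^{-\ln\beta}re^{-xr}dr\ \ge\ \frac12-\int_0^{1.16}re^{-r/2}dr>0.$$
So the claim follows from the case $x=1/2$. ∎

### A.3 Proof of Lemma 6

On $s\in[0,3/4]$, we have $\beta=0.315+0.58s$, $0.194\le C\le0.4904$ and $0.16s\le B\le0.125$.

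**Part 1.** For heavy $x$, all claims follow from $0.123s\le\Gamma\le0.231s$ and $B\le0.29s$.

For light $x$, dropping the positive non-constant terms gives $\gamma_1\ge0$, $\gamma_2\ge-0.089$ and $\gamma_3\ge-0.297$. Hence $\gamma\ge-0.06$. Let $\Gamma_i=\int_t^1\gamma_i$. Bounding higher powers with $s\le3/4$ gives
$$s\,(0.2199+0.0595s-0.044s^2)\le\Gamma_1\le0.27s,\qquad0\le\Gamma_2\le0.19s,\qquad0\le\Gamma_3\le0.16s.$$
This yields $0.2xs\le\Gamma\le0.21s\le C-0.0004$.

It remains to show that $d\ge0$. We have $\Gamma_1-B\ge s(-0.0701+0.2245s-0.044s^2)$, which is nonnegative for $s\ge0.35$. For $s\le0.35$, we have $\Gamma_2\ge0.156s$, and so
$$d\ \ge\ 0.0004-xs\,(0.0701-0.209s)+0.156x^2s\ \ge\ 0.0004-\frac{s\,(0.0701-0.209s)_+^2}{0.624}.$$
The last fraction is at most $4(0.0701)^3/(27\cdot0.209\cdot0.624)<0.0004$.

**Part 2.** Since $\beta\le e^{-t}$, we have $b\le\beta e^{xt}\le\beta^{1-x}$. The function $\beta(1+t/2+t^2/8)$ is decreasing, so $0.315\le b\le0.85$. From $B\ge0.16s$ we get $B/2-0.2xs\ge-0.04xs$, and hence $R\ge0$. Since $1/4\le2b(1-b)\le1/2$,
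$$2bR\le xB/4+x^2(0.425B-0.05s).$$

Expanding in $x$ gives
$$2bP-b^2+2xb^2C\ \ge\ 2\beta P-\beta^2+x\kappa_1+x^2\kappa_2+x^3\kappa_3,$$
where
$$\kappa_1=2\beta t(1-\beta)+2\beta(\beta-t)C,\quad\kappa_2=\beta t\bigl((4\beta-t)C+t(1-2\beta)\bigr),\quad\kappa_3=\beta^2t^2(4C-t).$$
The omitted coefficients, $\beta^2t^3(2C-t/4)$ and $\beta^2t^4C/2$, are nonnegative. The polynomial $2\beta P-\beta^2-C'$ has nonnegative coefficients in $s$.

Let $C_0=0.4904-0.2218s-0.1827s^2$. Then $C_0-0.065s^3\le C\le C_0$. Also $2\beta(\beta-t)\le1.34s^2$ and $4\beta-t>0$. Substituting and expanding gives
$$\begin{aligned}
\kappa_1&\ge0.2199+0.1918s-0.1689s^2+0.229s^3-0.335s^4-0.088s^5,\\
\kappa_2&\ge0.156+0.1445s-0.16s^2-0.121s^3-0.452s^4+0.304s^5+0.125s^6,\\
\kappa_3&\ge0.095+0.171s-0.338s^2-0.477s^3+0.461s^4+0.339s^5-0.166s^6-0.088s^7 .
\end{aligned}$$
Hence $\kappa_1-B/4\ge\gamma_1$, $\;\kappa_2-0.425B+0.05s\ge\gamma_2$ and $\kappa_3\ge\gamma_3$, as required.

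**Part 3.** The derivative of the left side in $x$ is
$$\frac{C(2-2C-B/8)}{(1-xC)^2}\ge\frac{0.305}{0.816}>0.36.$$
So it suffices to treat the limit $x=1/2$, where the claim reads $P(2.877-C')\ge1.123+C'+B/4$.

We use $C'\le0.2218+0.3654s+0.0357s^2+0.303s^3\le0.644$. For the terms of $P$ of degree at least 3, we use $2.877-C'\ge2.233$. The difference of the two sides is then at least
$$0.0082-0.0352s+0.3914s^2-0.5056s^3+0.0375s^4 .$$
On $[0,0.3]$, this is at least $0.0082-0.0352s+0.239s^2>0$. On $[0.3,0.75]$, it is concave and positive at both ends.

**Part 4.** We have
$$(1-x)b/\beta=1-x(1-t)-x^2(t-t^2/2)-x^3t^2/2\le1,$$
and expanding gives $(1-x)(b/\beta)^2\le1+(2t-1)x$. Moreover $\beta C/P\le0.35$, because
$$P(\beta+0.35)-\beta\ge0.0238-0.137s+0.25s^2>0.$$
Since $t^2/2-0.3t-0.35\le-0.15$, these bounds give
$$\chi\le1+x(t-0.65)-0.15x^2-t^2x^3/2. \tag{7}$$

**Part 5.** For $t\ge0.65$ and $x\ge1/4$, we have $t-0.65\le0.35t^2$ and $0.35(x-\frac14)\le0.15x^2+x^3/2$. So (7) implies, for all light $x$ and all $t$,
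$$\chi\le\bar\chi:=1+(t-0.65)_+/4.$$

Define $z^*$ by $P\beta^{-z^*}=1$. Then $z^*<1$, since $P>\beta$. Also $z^*\ge0.58$, because $\beta^{0.58}-P$ is concave in $s$ and positive at both ends. Consider
$$\min\{1,P\beta^{-y}\}(t-z/4)^2+\min\{1,P\beta^{-z}\}(t-y/4)^2 .$$
In each variable, this is convex on $[0,z^*]$ and nonincreasing on $[z^*,1]$. Its maximum is therefore attained in $\{0,z^*\}^2$, and is at most $2ht^2$, where
$$h=\max\{P,\ (1+P\tau)/2,\ \tau\},\qquad\tau=(1-0.145/t)^2 .$$
It remains to prove that $\beta t^2(\bar\chi h+0.0862t^2)\le\ell=0.33t-0.04$.

*Case $t\le0.65$.* Here $\bar\chi=1$. Using the monotonicity of $P$ and $\tau$ on $[0.25,0.5]$ and on $[0.5,0.65]$ separately, we get $(1+P\tau)/2\le0.704$.

On $[0.25,0.5]$, the bracket is at most $0.812$ and $\beta t^2$ is convex, so it suffices to check the two endpoints. On $[0.5,0.65]$, the bracket is at most $0.741$ and $\beta t\le0.3367$. The left side is then at most $0.25t\le\ell$.

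*Case $t\ge0.65$.* By convexity $P\le0.5096+0.29s$, and by concavity $\tau\le0.7311-0.247s$. Hence $P\tau\le0.394$ and $h\le0.7311-0.097s$. The bracket is then at most $0.8813-0.421s$. So $\ell$ exceeds the left side by at least
$$0.0123-0.1534s+0.7236s^2-0.867s^3 .$$
On $[0,0.35]$, we have $s^3\le0.55s^2-0.08s+0.0035$, because $(s-0.1)^2(s-0.35)\le0$. The excess is therefore at least $0.0092-0.0841s+0.2467s^2>0$. ∎

### A.4 Proof of Inequality (4)

With $\nu=(1-x)^2/4$, we have
$$Z(x)=\frac{1-x}4\,e^{-(1-x^2)/4}\,\frac{\sinh\nu}{\nu}.$$
Using $\sinh\nu/\nu\ge1+\nu^2/6$ and $(1-x)^4\ge(1-2x)^2$ gives
$$Z\ge(1-x)(0.1967-0.0082x+0.056x^2),\qquad(1-x)Z\ge0.1967-0.4016x+0.223x^2 .$$
Direct integration gives $C(1)-C(\frac14)\ge0.2961$ and $\Gamma(x,\frac14)\ge0.1799x+0.104x^2+0.06x^3$. Therefore
$$\Xi(x)\ge0.4925-0.0248x+0.168x^2>0.49 .$$

**Light $y$.** Direct integration gives
$$J(y)\ge0.00025+0.012y+0.0456y^2+0.0284y^3 .$$
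Let $Q(y)=t^2-ty/2+y^2/12$ and
$$U(y)=\int_{1/4}^1\bigl(1+x(t-0.65)\bigr)\,\beta^{1-y}P\,Q(y)\,dt .$$
By Lemma 6(4), $W\le yU(y)+0.0071y(1-y)$. The endpoint integrals are elementary, and they satisfy
$$U(0)\le0.0891+0.0041x,\qquad U(\tfrac12)\le0.087+0.0082x.$$

Let $\lambda=-\ln\beta$. Since $(Q')^2\le Q/4$ and $Q''=1/6$, we have $\lambda^2Q+2\lambda Q'+Q''\ge-1/12$. Also $\int_{1/4}^1\sqrt\beta\,P\le0.36$. Hence $U''\ge-1.175\cdot0.36/12>-0.036$, and $U$ exceeds its chord by at most $0.018\,y(\frac12-y)$. This yields
$$W\le(0.0962+0.0041x)\,y+(0.0082x-0.0023)\,y^2-0.018y^3 .$$

We now use $y(1-y)^3\le27/256$ and $1.05(1-x)(y-x)_+^2/16\le0.066(y-x)^2$. Collecting terms,
$$\Xi+\xi-0.49\ \ge\ r_2x^2-r_1x+r_0,$$
where
$$\begin{aligned}
r_2&=0.102+0.114y,\\
r_1&=0.0248+0.092y+0.0482y^2+0.025y^3,\\
r_0&=0.0021+0.019y-0.0181y^2+0.0464y^3 .
\end{aligned}$$
For $y\in[0,\frac12]$,
$$4r_0r_2-r_1^2\ \ge\ 0.00024+y\,(0.0041-0.0096y+0.0128y^3)>0,$$
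because the last bracket decreases to $0.0009$. So the quadratic in $x$ is positive.

**Heavy $y$.** Let $\upsilon=\min\{y-\frac12,\,0.3\}$. Direct integration gives $J(y)\ge0.0294+0.107\upsilon$.

The function $y\mapsto\int_{1/4}^1\beta\,\bar g_t(y)\,dt$ is increasing and concave. At $y=\frac12$, its value is at most $0.0502$ and its slope is at most $0.06$. At $y=1$, its value is at most $0.068$. Also $\int_{1/4}^1(t-0.65)\beta\,\bar g_t(y)\,dt\le0.0075$. Hence
$$W\le0.052+0.06\upsilon+0.0075x .$$
Since $0.107(1-x)(1+x/4)\ge0.06$, the terms in $\upsilon$ contribute a nonnegative amount to $\xi$. Using $y(1-y)^3\le1/16$, what remains is
$$\Xi+\xi-0.49\ \ge\ 0.0146-0.0938x+0.153x^2>0 .$$
This proves (4). ∎

### A.5 Summary of Notation

| Notation | Meaning |
|---|---|
| $\sigma(x)$, $\theta_e$ | Minimum delay for value $x$; start time of edge $e$ |
| $a_e$, $A_e$, $T_e$ | Marking density, its integral, and the marking time |
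| $p_e$ | Probability that both endpoints of $e$ are free in $G-e$ |
| $q_u$ | Probability that $u$ is free in $G-v$, for $e=uv$ |
| $F_e$, $O_u$ | Probability that $e$ has been selected; its sum over the other edges at $u$ |
| $c_e$, $F_e^*$ | Target density; target for $F_e$ |
| $C=1-P$ | Baseline for $F_e/x_e$ |
| $\gamma$, $d$, $L_e$ | Gain, credit and loss |
| $K_j$ | Weight of walks of length $j$ between the endpoints of an edge |
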